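\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\begin{document}

\title[Invasions in the nonlinear Stefan problem]{Invasions and transition semi-waves of the nonlinear Stefan problem in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions $0\le u\le1$ of the free boundary problem
\[
u_t=\Delta u+f(x,u)\ \text{ in }\{u>0\},\qquad u_t=\mu|\nabla u|^2\ \text{ on }\partial\{u>0\}
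\]
in any dimension $N$. For monostable $f$ with arbitrary dependence on $x$, we prove that every nonzero entire solution whose range is empty in the infinite past is a transition semi-wave, and that such solutions exist.

For homogeneous $f$ of monostable, bistable or combustion type, we determine all transition semi-waves. They correspond one-to-one to the nonzero finite positive measures on $\Sp$. No symmetry, monotonicity or regularity of the free boundary is assumed. As an application we obtain all traveling semi-waves, and we prove a corrected form of a conjecture of Ding, Du and Guo on convergence to V-shaped semi-waves.
\end{abstract}
\maketitle

\section{Introduction}

Traveling waves have been central to the theory of $u_t=\Delta u+f$ since the work of Fisher and of Kolmogorov, Petrovsky and Piskunov. Berestycki and Hamel \cite{BH} introduced the wider class of transition waves. In $\R^N$ the bistable equation has V-shaped and conical waves \cite{HMR,NT} and waves of changing shape \cite{H}. Guo and Wang \cite{GW} constructed and characterized waves made of finitely many planar pieces. For the Fisher--KPP equation, Hamel and Nadirashvili \cite{HN} built a large family of entire solutions indexed by measures; see \cite{GWZ} for recent work on their conjecture. In heterogeneous media transition waves may fail to exist \cite{NRRZ}, and in high dimensions fronts may have unbounded width \cite{Z}.

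Du and Lin \cite{DLi} proposed to describe the edge of a population by a Stefan condition. In $\R^N$ their model is
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+f(x,u)&\text{in }\{u>0\},\\
u_t=\mu|\nabla u|^2&\text{on }\partial\{u>0\},
\end{cases}
\end{equation}
where $\mu>0$. For $N=1$, traveling waves are replaced by semi-waves. These are known in homogeneous \cite{DLo}, time periodic \cite{DM} and almost periodic \cite{LLS,L} media. Liang and Zhou \cite{LZ} defined transition semi-waves on the line. They proved that in homogeneous media, and in logistic media almost periodic in time or in space, every bounded transition semi-wave is a semi-wave.

For $N\ge2$ the free boundary can be singular. Weak solutions were studied in \cite{DG,DMW}, and the logarithmic delay of radial solutions was found in \cite{DMZ}. Ding, Du and Guo \cite{DDG} located, up to $o(t)$, the front issued from a conical range. They conjectured that the solution converges to a traveling wave with a V-shaped free boundary, and pointed out that the existence of such a wave is itself a difficult problem. We know of no published construction of it.

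Call a nonzero entire solution an \emph{invasion} if every point is unpopulated at some time. We prove the following.

\medskip\noindent{\bf Main result}

{\it
\begin{enumerate}
\item If $f(x,u)$ is monostable, invasions exist, and each of them is a transition semi-wave. This holds in every dimension, without periodicity or a KPP condition.
\item If $f=f(u)$ has a semi-wave, the transition semi-waves are in bijection with the nonzero finite positive measures $m$ on $\Sp$. For an explicit $\lambda>0$, the one attached to $m$ reaches $x$ at time
\[
-\frac1{\lambda c}\log\int_{\Sp}e^{\lambda e\cdot x}\,dm(e)+O(1),
\]
where $c$ is the speed of the semi-wave.
\item The conjecture of \cite{DDG} holds locally uniformly after two corrections: a bounded drift, and for $N\ge3$ a logarithmic advance. Both are necessary.
\end{enumerate}}

For monostable $f(u)$, (1) and (2) together list all invasions with no assumption on their shape or width. This is special to the free boundary: the Fisher--KPP equation has fronts of every large speed and of arbitrarily large width. For $N=1$, (2) contains the homogeneous case of the theorem of \cite{LZ}. We do not classify entire solutions for which some point is populated at all times.

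Several of our tools come from earlier work. Logarithms of exponential integrals over a sphere were used by Monneau, Roquejoffre and Roussier-Michon \cite{MRR} as barriers for forced mean curvature motion. The sliding method follows \cite{BH}. Nondegeneracy and the use of interior balls go back to Caffarelli \cite{C,CS}. Oscillating data that prevent convergence appear, for the bistable equation, in \cite{RR}.

The free boundary calls for three further arguments. An identity for $\int u\,dt$ excludes slow fronts (Section 4). A chain of comparisons at varying scales keeps the total error bounded (Section 5). Hopf's lemma for a time integral gives a strong comparison principle at singular free boundaries (Section 6). Section 2 contains the statements, Section 3 the basic estimates, and Section 7 the conical problem.

\section{Preliminaries: definitions, notation and statements}

Throughout, $f$ is H\"older continuous in $x$ and $\Lambda$-Lipschitz in $u\in[0,1]$, and $f(x,0)=f(x,1)=0$. Put $E(u)=u-\mu^{-1}\chi_{\{u=0\}}$. A \emph{solution} of \eqref{P} is a continuous function $0\le u\le1$ with $\nabla u\in L^2_{loc}$ such that
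\[
\partial_tE(u)=\Delta u+f(x,u)
\]
in distributions. In the Cauchy problem, $u$ is continuous up to the initial time and $E(u)$ takes its initial value weakly. Sub- and supersolutions are defined by inequalities. We write
\[
\Omega(t)=\{x:u(t,x)>0\},\qquad T(x)=\inf\{t:u(t,x)>0\}.
\]

\begin{defn}\label{def}
Let $u\not\equiv0$ be a solution in $\R\times\R^N$. It is an \emph{invasion} if $T(x)>-\infty$ for every $x$. It is a \emph{transition semi-wave} if it vanishes somewhere and, for all $\rho,\eta>0$, there is $M$ with this property: whenever $u(t,x)>0$, there is $y\in B_M(x)$ such that $u(t,\cdot)\ge1-\eta$ in $B_\rho(y)$.
\end{defn}

The second notion includes that of \cite{LZ}, and it also allows fronts to collide. If $f=f(u)$ is negative for $u>1$, every bounded nonnegative entire solution satisfies $u\le1$, by comparison with $u'=f(u)$.

We use two hypotheses.
\begin{itemize}
\item[(H)] $f=f(u)\in C^1([0,1])$, $f'(1)<0$, and there are $c>0$ and $q$ with
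\[
q''-cq'+f(q)=0,\ q>0\text{ in }(0,\infty),\quad q(0)=0,\ \mu q'(0)=c,\ q(\infty)=1.
\]
\item[(M)] $f(x,u)\ge f_0(u)$ for some $f_0\in C^1([0,1])$ which is positive in $(0,1)$, vanishes at $0$ and $1$, and has $f_0'(0)>0>f_0'(1)$. Moreover $f(x,u)/u$ has a limit $a(x)$ as $u\to0$, uniformly in $x$.
\end{itemize}
By \cite{DLo}, (H) holds for all $\mu>0$ if $f$ is monostable (like $f_0$), of combustion type, or bistable with $\int_0^1f>0$. By \cite[Theorem 4.1]{LZ}, $(c,q)$ is unique and $q'>0$ on $[0,\infty)$. We set $q=0$ on $(-\infty,0]$.

\begin{thm}\label{T1}
Assume {\rm(M)}. Then invasions exist, and every invasion is a transition semi-wave. The constant $M$ in Definition \ref{def} does not depend on the invasion.
\end{thm}

Under (H), define
\begin{equation}\label{lambda}
\lambda=\frac c2+\frac{q'(0)^2}{2\int_0^\infty q'(z)^2e^{-cz}\,dz},
\end{equation}
and let $G$ be the decaying fundamental solution of $\lambda^2-\Delta$. Let $\beta,\rho_0,\eta_0$ be the constants of Lemma \ref{spread}. We say that $u$ \emph{follows} a function $\vp$ with constant $B\ge1$ if
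\begin{equation}\label{follow}
u(t,x)=0\ \text{ when }ct+\vp(x)\le-B,\qquad 1-u(t,x)\le Be^{-\beta(ct+\vp(x))}.
\end{equation}
This implies $|cT+\vp|\le C(B)$.

\begin{thm}\label{T2}
Assume {\rm(H)}. Let $U_0\subset\R^N$ be nonempty and $M\ge1$. Let $u$ be a solution for $t\ge0$ such that $u(0,\cdot)\ge1-\eta_0$ in $B_{\rho_0}(y)$ for all $y\in U_0$, and $u(0,x)=0$ when $\dist(x,U_0)\ge M$. Then, for $t\ge0$, $u$ follows
\[
\vp(x)=\frac1\lambda\log\int_{\{\dist(y,U_0)<1\}}G(x-y)\,dy
\]
with a constant depending only on $f,\mu,N,M$.
\end{thm}

For bounded $U_0$ this gives the delay $\frac{N-1}{2\lambda}\log t$ of \cite{DMZ}.

Let $\mathcal M$ be the set of nonzero finite positive measures on $\Sp$. For $m\in\mathcal M$ put
\[
W_m(x)=\int e^{\lambda e\cdot x}\,dm(e),\qquad \vp_m=\lambda^{-1}\log W_m .
\]

\begin{thm}\label{T3}
Assume {\rm(H)}. There are $B$ and a bounded continuous nondecreasing function $\omega$ with $\omega(0)=0$ such that the following holds. For each $m\in\mathcal M$ there is exactly one entire solution $u_m$ which follows $\vp_m$ with constant $B$ and satisfies
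\begin{equation}\label{sharp}
|cT(x)+\vp_m(x)|+\sup_t\big|u_m(t,x)-q(ct+\vp_m(x))\big|\le\omega\big(1-|\nabla\vp_m(x)|\big).
\end{equation}
The map $m\mapsto u_m$ is a bijection from $\mathcal M$ onto the set of transition semi-waves. It is a homeomorphism for weak and locally uniform convergence, and $m\le m'$ if and only if $u_m\le u_{m'}$. If {\rm(M)} also holds, the $u_m$ are exactly the invasions.
\end{thm}

\begin{cor}\label{cor}
Assume {\rm(H)}.
\begin{enumerate}
\item Every transition semi-wave is nondecreasing in $t$. It has global mean speed $c$, in the sense that for $s<t$ and $x\in\partial\Omega(t)$,
\[
\dist(x,\partial\Omega(s))=c(t-s)+O(\log(2+t-s)).
\]
\item $u_m$ is a traveling wave with velocity $v\in\R^N$ if and only if $m$ is supported in $\{e:e\cdot v=-c\}$. For $N=2$ and $|v|>c$ there are, up to translation, exactly two planar waves and one V-shaped wave.
\end{enumerate}
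\end{cor}

Finally let $N\ge2$, $\alpha\in(0,\pi/2)$ and $x=(x',x_N)$. Put
\[
\cK=\{x_N\sin\alpha+|x'|\cos\alpha\le0\},\qquad \Sigma=\{e\in\Sp:e_N=\sin\alpha\}.
\]
Let $m_\Sigma$ be the uniform probability measure on $\Sigma$, and let $\mathbf n=(0,\dots,0,1)$.

\begin{thm}\label{T4}
Assume {\rm(H)} and {\rm(M)}. Let $u$ be a solution for $t\ge0$ such that $\R^N\setminus\Omega(0)$ lies between two translates of $\cK$ along $\mathbf n$. Suppose that $\liminf u(0,x)>0$ as $\dist(x,\R^N\setminus\Omega(0))\to\infty$. Put
\[
s(t)=\frac1{\sin\alpha}\Big(ct+\frac{N-2}{2\lambda}\log t\Big).
\]
Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n+t,x-s(t_n)\mathbf n)$ converges locally uniformly to a traveling wave $u_m$, with $C^{-1}m_\Sigma\le m\le Cm_\Sigma$. If $N=2$, there is a bounded function $y(t)$ such that
\[
u(t,x+y(t)-s(t)\mathbf n)\to u_{m_\Sigma}(0,x)\quad\text{locally uniformly as }t\to\infty.
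\]
\end{thm}

Unless stated otherwise, $C$ denotes positive constants depending only on $f,\mu,N$.

\section{Properties of solutions}

\subsection{Known results}
\begin{itemize}
\item[(K1)] Let $\cO$ be $\R^N$ or a smooth bounded open set. If a bounded continuous subsolution lies below a bounded continuous supersolution on the parabolic boundary of $(t_0,t_1)\times\cO$, it does so inside. This is the duality argument of \cite{Fr,DG} and \cite[Section 2]{DDG}.
\item[(K2)] The Cauchy problem has a solution for Lipschitz data $0\le u_0\le1$ with smooth $\Omega(0)$ \cite{DDG}. Solutions have a common interior modulus of continuity. For uniformly Lipschitz data this holds up to the initial time \cite{Di,Sa}.
\item[(K3)] Assume (M). Given $\rho,\eta>0$, for every large $r$ the following holds. If $u(t_1,\cdot)\ge\ep>0$ in $B_r(y)$, then $u\ge1-\eta$ in $B_\rho(y)$ for $t\ge t_1+C(\ep,\eta,r)$. This is the hair-trigger effect \cite{AW}, applied to $f_0$ in $B_r(y)$ with zero boundary values.
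\item[(K4)] Every positive solution of $\Delta W=\lambda^2W$ in $\R^N$ equals $W_m$ for a unique $m\in\mathcal M$ \cite{CL}.
\end{itemize}
If $\Delta W=\lambda^2W$ in $B_r(x)$, the mean of $W$ over $\partial B_r(x)$ is $I(r)W(x)$, where $I(r)\asymp(1+r)^{-(N-1)/2}e^{\lambda r}$. Hence, if $W=e^{\lambda\vp}$,
\begin{equation}\label{mean}
\max_{\partial B_r(x)}\vp\ge\vp(x)+r-C\log(2+r).
\end{equation}
The function $\vp_m$ is convex and $1$-Lipschitz. Its gradient at $x$ is the barycenter of the probability measure $e^{\lambda e\cdot x}dm/W_m(x)$. If the barycenter is close to the sphere, this measure is close to a point mass. Therefore, for every $r$ and uniformly in $m$ and $x$,
\begin{equation}\label{lin}
\min_{|e|=1}\ \sup_{|y|\le r}|\vp_m(x+y)-\vp_m(x)-e\cdot y|\to0\quad\text{as }|\nabla\vp_m(x)|\to1 .
\end{equation}

\subsection{The time integral}

\begin{lem}\label{basic}
Let $u$ be a solution in $[t_0,\infty)\times\cO$ with $\cO$ open. Put $V=\int_{t_0}^tu\,ds$ and $F=\int_{t_0}^tf(x,u)\,ds$.
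\begin{enumerate}
\item[(a)] $\Omega(t)$ is nondecreasing, and $\Omega(t)=\{V(t,\cdot)>0\}$ for $t>t_0$.
\item[(b)] If $u(t_0,\cdot)=0$, then
\begin{equation}\label{V}
\Delta V=u+\mu^{-1}\chi_{\Omega(t)}-F .
\end{equation}
If moreover $(t,x)\in\overline{\{u>0\}}$, $B_r(x)\subset\cO$ and $r\le1/C$, then $\sup_{B_r(x)}V(t,\cdot)\ge r^2/C$.
\item[(c)] Let solutions $u_n$ converge locally uniformly to a function $v$, with $E(u_n(t_0))\to E(v(t_0))$ a.e. Then $v$ is a solution. If $u_n(t_0)=0$, limits of points of $\overline{\{u_n>0\}}$ belong to $\overline{\{v>0\}}$.
\item[(d)] An invasion vanishes on any given ball for all sufficiently negative $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $u(t_1,\cdot)\ge\ep$ in a ball, compare $u$ with $\ep e^{-k(t-t_1)}\vartheta$. Here $\vartheta\le1$ is the principal Dirichlet eigenfunction of the ball and $k$ is large.

(b) Integration in time gives
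\begin{equation}\label{V0}
\Delta V=E(u(t))-E(u(t_0))-F .
\end{equation}
This holds for every $t$, because $\chi_{\Omega(t)}$ is left-continuous. If $V<1/(2\mu\Lambda)$ in $B_r(x)$, then $\Delta V\ge1/(2\mu)$ in $B_r(x)\cap\Omega(t)$. For $x\in\Omega(t)$, apply the maximum principle to $V-|\cdot-x|^2/(4N\mu)$. The general case follows by continuity.

(c) By (a), $\partial_tu_n\le\Delta u_n+\Lambda u_n$, so $\nabla u_n$ is bounded in $L^2_{loc}$. The lower bound in (a) passes to the limit, so (a) holds for $v$. Let $V,F$ refer to $v$, and let $w$ be a weak limit of $E(u_n(t))$. Then $w=v$ where $v>0$, and $\Delta V=w-E(v(t_0))-F$. On $\{V(t)=0\}$ we have $\Delta V=0$ a.e., $F=0$ and $v(t_0)=0$, so $w=-1/\mu$. Thus $w=E(v(t))$. The last claim follows from (b).

(d) By \eqref{V0}, $|\Delta(1+V)|\le C(1+V)$. Since $V(t,0)$ stays bounded as $t_0\to-\infty$, Harnack's inequality shows that $V(t,\cdot)$ stays locally bounded. Hence \eqref{V}, and with it (b), holds for $t_0=-\infty$. By Dini's theorem $V(t,\cdot)\to0$ locally uniformly as $t\to-\infty$. Now use the lower bound in (b).
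\end{proof}

\subsection{Barriers}
Assume (H), and extend $f$ linearly beyond $1$. Let $g=q''/q'$. Since $(1,0)$ is a hyperbolic saddle of the equation for $q$, the function $g$ has a negative limit at infinity, and $1-q$ and $q'$ decay exponentially. Both $g$ and $g'=cg-f'(q)-g^2$ are bounded. Define $j$ by $j(0)=0$ and
\[
j'(z)=-\frac{e^{cz}}{q'(z)^2}\int_z^\infty(g-\lambda)q'^2e^{-cs}\,ds .
\]
Then $j'$ and $j''$ are bounded, and
\begin{equation}\label{j}
j''+(2g-c)j'=g-\lambda,\qquad j'(0)=1 .
\end{equation}
The second equality follows from \eqref{lambda} by one integration by parts.

For a smooth function $\psi(x)$ put $\sigma=1-|\nabla\psi|^2$ and
\[
\cH[\psi]=\Delta\psi-\lambda\sigma=\lambda^{-1}e^{-\lambda\psi}(\Delta-\lambda^2)e^{\lambda\psi}.
\]
A pair of smooth functions $(\psi,\delta)$ is \emph{$\pm$-admissible} if $0<\delta\le\delta_0$ and
\[
|\nabla\delta|+|D^2\delta|\le\delta^2,\quad|\sigma|+|\Delta\psi|\le\delta^2,\quad|\nabla\sigma|+|\Delta\sigma|\le\delta^3,\quad\pm\cH[\psi]\le-\delta^{11/4}.
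\]
For such a pair put $\ka=\delta^4$, $z=ct+\psi(x)$ and
\[
Z=z+\sigma j(z)\mp\delta^3z,\qquad v^\pm=(1\pm\ka)q(Z)\ \text{ for }z>0,\qquad v^\pm=0\ \text{ for }z\le0 .
\]

\begin{lem}\label{barrier}
If $\delta_0$ is small, $v^+$ is a supersolution and $v^-$ is a subsolution. Moreover
\begin{equation}\label{sand}
\begin{aligned}
(1+\ka/2)q(z-\delta)&\le v^+\le(1+2\ka)q(z+\delta),\\
(1-2\ka)q(z-\delta)&\le v^-\le(1-\ka/2)q(z+\delta).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
For $z>0$ we have $|Z-z|\le C\delta^2z$. Thus $|Z-z|\le\delta$ for $z\le\delta^{-1/2}$, while for larger $z$ the values of $q$ in question are all $1-o(\ka)$. This gives \eqref{sand}.

Up to errors $O(\delta^3(1+z)^2)$,
\[
Z_t=c+c\sigma j',\qquad|\nabla Z|^2-1=\sigma(2j'-1),\qquad\Delta Z=\Delta\psi+\sigma j''.
\]
Also $g(Z)=g(z)+O(\delta^2z)$. By \eqref{j},
\[
\mathcal E:=Z_t-\Delta Z-c-g(Z)(|\nabla Z|^2-1)=-\cH[\psi]+O(\delta^3(1+z)^2).
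\]
For $v=v^\pm$ and some $\xi$ between $q=q(Z)$ and $v$,
\[
\pm(v_t-\Delta v-f(v))=\pm(1\pm\ka)q'\mathcal E+\ka\big(f(q)-qf'(\xi)\big)-2q'\nabla\ka\cdot\nabla Z-q\Delta\ka .
\]
Since $f'(1)<0$, we have $f(q)-qf'(\xi)\ge2\beta_1-Cq'$ for some $\beta_1>0$. The last two terms are $O(\delta^5)$. The right side is therefore at least
\begin{equation}\label{gain}
q'(Z)\big(\tfrac12\delta^{11/4}-C\delta^3(1+z)^2\big)+\beta_1\delta^4 .
\end{equation}
For $z\le\delta^{-1/10}$ the bracket is positive. For larger $z$, $q'(Z)(1+z)^2=o(\delta^4)$. So \eqref{gain} is positive.

The singular part of $\partial_tE(v)-\Delta v$ is the Dirac mass in $z$ at $0$, multiplied by
\[
\frac c\mu\big[1-(1\pm\ka)(1+\sigma\mp\delta^3)(1-\sigma)\big]=\frac c\mu\big[\pm\delta^3+O(\delta^4)\big].
\]
This has the required sign.
\end{proof}

Fix $\eta_1>0$ such that $f'\le f'(1)/2$ on $[1-\eta_1,1]$.

\begin{lem}\label{spread}
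Assume {\rm(H)}. There are $\beta,\eta_0\in(0,1)$ and $\rho_0\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] If $u$ is a supersolution in $[t_0,\infty)\times\R^N$ and $u(t_0,\cdot)\ge1-\eta_0$ in $B_{\rho_0}(y)$, then for $t\ge t_0$
\[
1-u(t,x)\le Ce^{-\beta\,(c(t-t_0)-|x-y|-C\log(2+|x-y|))}.
\]
\item[(b)] If $u\le1$ is a subsolution and $u(t_0,\cdot)=0$ in $B_r(y)$, then $u=0$ in $B_1(y)$ for $0\le c(t-t_0)\le r-C\log(2+r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $y=0$, $t_0=0$, $\rho=|x|$, $k=(N+1)/(2\lambda)$ and $\delta=(A^2+\rho^2)^{-1/5}$. For $\psi_\pm=\pm\rho-k\log\rho$ we have $\cH[\psi_\pm]=\mp2/\rho+O(\rho^{-2})$. So $(\psi_\pm,\delta)$ is $\pm$-admissible in $\{\rho>A\}$ if $A$ is large.

(a) Extend $\psi_-$ smoothly to $B_A$. In the definition of $Z$, multiply $\sigma$ by a cutoff which is $0$ in $B_A$ and $1$ outside $B_{2A}$. In $B_{2A}$, all terms carrying the factor $q'(Z)$ tend to $0$ as $t\to\infty$, while the term $\beta_1\delta^4$ in \eqref{gain} remains. Hence $v^-$ is a subsolution in $[t_1,\infty)\times\R^N$ for some $t_1$. The function $v^-(t_1,\cdot)$ has compact support and maximum less than $1$. This fixes $\rho_0$ and $\eta_0$, and (K1) gives $u(t,x)\ge v^-(t_1+t,x)$.

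For $A$ large it follows that $u\ge1-\eta_1$ wherever $z:=ct-\rho-k\log(2+\rho)\ge C$. If $z$ is large at $(t,x)$, this holds in a backward cylinder of radius and height $z/C$. There $w=1-u$ satisfies $w_t\le\Delta w+\frac12f'(1)w$. Comparison with exponentials gives $w(t,x)\le Ce^{-\beta z}$.

(b) Use $v^+$ with $z=ct+\psi_+(\rho)-\psi_+(r)+C\log r$. It exceeds $1$ on $\partial B_r$ for $t\ge0$. It vanishes near $\partial B_A$ while $ct<\psi_+(r)-\psi_+(A)-C\log r$. Extend it by $0$ in $B_A$ and apply (K1).
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{prop}\label{ign}
Assume {\rm(M)}. For all $\rho,\eta>0$ there is $M_0$ with the following property. Let $u$ be a solution in $[t_-,\infty)\times B_{M_0}(x_0)$ with $u(t_-,\cdot)=0$ and $u(t_0,x_0)>0$. Then $u\ge1-\eta$ in $[t_0+M_0,\infty)\times B_\rho(y)$ for some $y\in B_{M_0}(x_0)$.
\end{prop}

\begin{proof}
Let $x_0=0$, extend $u$ by $0$ for $t<t_-$, and let $V,F$ be the integrals from $t_-$. We take $M_0$ larger than all the radii below. By \eqref{V}, $1+V(t,\cdot)$ satisfies Harnack's inequality and $|\nabla V|\le C(1+V)$.

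\smallskip
\emph{Step 1: There are $K$ and $M_1$ such that $V(t,y)\ge K$ implies $u\ge1-\eta$ in $[t+M_1,\infty)\times B_\rho(y)$.}

Take $r$ as in (K3), so large that the principal eigenvalue of $B_r$ is less than $f_0'(0)/2$. Let $\vartheta$ be the eigenfunction of $B_r(y)$ with $\vartheta(y)=1$, and let $a_0=f_0'(0)/4$. There is $\ep_0>0$ such that $\ep e^{a_0s}\vartheta$ is a subsolution while $\ep e^{a_0s}\le\ep_0$, and $\ep_0\vartheta$ is a stationary subsolution. In this step constants may depend on $r$.

By Harnack's inequality there is $K_1$ such that $V(t_1,y)=K_1$ implies $B_{2r}(y)\subset\Omega(t_1)$. After time $t_1$, $u$ is a positive classical solution in this ball. The parabolic Harnack inequality gives $u(s+1,\cdot)\ge u(s,y)/C$ in $B_r(y)$ for $s\ge t_1+1$. Therefore
\[
u(t,y)\ge\min\{\ep_0,\ C^{-1}e^{a_0(t-s)}u(s,y)\}\qquad(t_1+1\le s\le t-1).
\]
If $u(t,y)<\ep_0$, integration in $s$ gives $V(t,y)\le K_1+C$. So for $K$ large, $V(t,y)\ge K$ forces $t\ge t_1+1$ and $u(t,y)\ge\ep_0$. Now use Harnack's inequality and (K3).

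\smallskip
\emph{Step 2: There are $R_1,c_1>0$ such that $\int_{B_{R_1}}u(t,\cdot)\ge c_1$ whenever $t\ge t_0$ and $V(t,\cdot)\le K$ in $B_{R_1}$.}

In this step constants may depend on $K$. Put $n(R)=\int_{B_R}V(t,\cdot)$. By Lemma \ref{basic}(b) and the gradient bound, $n(1)\ge1/C$. Also $n(R)\le CR^N$ for $R\le R_1$. Hence, given $R_0\ge2$ and for $R_1$ large in terms of $R_0$, there is $R\in[R_0,R_1/2]$ with
\[
n(2R)\le2^{N+1}n(R).
\]
Let $\zeta$ be the square of a standard cutoff which is $1$ in $B_R$ and $0$ outside $B_{3R/2}$. Double integrals are over times $s\le t$.

Since $u_t\le\Delta u+\Lambda u$, Caccioppoli's inequality gives $\iint_{B_{3R/2}}|\nabla u|^2\le Cn(2R)$. Next, average the equation over $[s-h,s]$ and multiply it by $\zeta\,\partial_su^h$, where $u^h$ is the average of $u$. Since $E(u)-u$ is a nondecreasing function of $u$, we have $\partial_sE(u)^h\,\partial_su^h\ge(\partial_su^h)^2$. Also $f(x,u)^h-f(x,u^h)\to0$ uniformly, and $\int_0^uf\le\Lambda u$. Integrating by parts and letting $h\to0$, we obtain
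\begin{equation}\label{energy}
\iint u_t^2\zeta\le C\int u(t)\zeta+C\iint|\nabla u|^2\frac{|\nabla\zeta|^2}{\zeta}\le C\int u(t)\zeta+\frac C{R^2}\,n(2R).
\end{equation}

Now test the equation with $V\zeta$. Note that $E(u)V=uV$ and $E(u)V_t=u^2$. Using \eqref{V}, we find
\begin{equation}\label{virial}
\int u(t)V(t)\zeta=\iint\Big[2u^2+\frac u\mu+fV-uF\Big]\zeta+\iint u\,(2\nabla V\cdot\nabla\zeta+V\Delta\zeta).
\end{equation}
The last term is $O(n(2R)/R)$.

The linear part $a(x)u$ of $f$ cancels in $fV-uF$. Let $\varpi(\ep)$ be the supremum of $|f(x,u)/u-a(x)|$ over all $x$ and $0<u\le\ep$, and let $u^*(x)=\max_{s\le t}u(s,x)$. Then
\[
\Big|\int^t(fV-uF)\,ds\Big|\le2KV(t)\,\varpi(u^*).
\]
Applying the Cauchy--Schwarz inequality to $\partial_su^{3/2}$ gives $(u^*)^3\le\frac94K\int^tu_t^2\,ds$. Choose $\ep$ with $2K\varpi(\ep)\le1/(2\mu)$. Distinguishing the cases $u^*\le\ep$ and $u^*>\ep$, we get
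\[
2KV(t)\,\varpi(u^*)\le\frac{V(t)}{2\mu}+C\int^tu_t^2\,ds .
\]
With \eqref{energy} and \eqref{virial}, this yields
\[
C\int u(t)\zeta\ge\frac{n(R)}{2\mu}-\frac CR\,n(2R).
\]
For $R_0$ large the right side is at least $n(R)/(4\mu)\ge1/C$. This proves Step 2.

\smallskip
Since $V_t=u$, Step 2 shows that $V$ exceeds $K$ at some $y\in B_{R_1}$ by time $t_0+K|B_{R_1}|/c_1+1$. Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $f_0\le f\le2\Lambda u(1-u)$, and both bounds satisfy (H). So we may use Lemma \ref{spread}(a) for the first and Lemma \ref{spread}(b) for the second.

Let $u$ be an invasion and $u(t,x)>0$. By Lemma \ref{spread}(b), $u(t-M_0,x_0)>0$ at some $x_0$ with $|x-x_0|\le C(M_0)$. By Lemma \ref{basic}(d), Proposition \ref{ign} applies at $(t-M_0,x_0)$. Hence $u$ is a transition semi-wave.

For existence, let $u_n$ have initial value $\min\{1,(x_1-n)^+\}$. By Lemma \ref{spread}, its arrival time $t_n=T_n(0)$ is finite and tends to infinity. Proposition \ref{ign} and Lemma \ref{spread}(a) give $t_n\le T_n(x)+C(1+|x|)$ for $x_1<n-C$. By (K2) and Lemma \ref{basic}(c), a subsequence of $u_n(t_n+t,x)$ converges to a nonzero entire solution with $T(x)\ge-C(1+|x|)$. It is an invasion.
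\end{proof}

\section{Proof of Theorem \ref{T2}}

From now on (H) holds. Let $U$ be a nonempty closed set and $d(x)=\dist(x,U)$. Let $\nu\ne0$ be a positive measure on $U$ such that $W=G*\nu$ is finite outside $U$, and put $\vp=\lambda^{-1}\log W$. Then $\cH[\vp]=0$ outside $U$.

\subsection{Estimates for the linear problem}
We use that $G(r)\asymp r^{-(N-1)/2}e^{-\lambda r}$ for $r\ge1$, that $(\log G)'=-\lambda+O(1/r)$, and that $(\log G)^{(k)}=O(r^{-k})$ for $k\ge2$. In particular $|\nabla\vp|\le C$ in $\{d\ge1\}$.

\begin{lem}\label{flat}
Let $\rho=|x-x'|\ge2$, $d(x')\ge4\rho$ and $n=(x-x')/\rho$. Then $\vp(x)-\vp(x')\le\rho+C$. If $\vp(x)-\vp(x')\ge\rho-h$ with $h\ge1$, then
\begin{gather}
|\nabla\vp(x)-n|\le C(h/\rho)^{1/2},\qquad|D^k\vp(x)|\le C(h/\rho)^{k/2}\quad(k=2,3,4),\label{der}\\
\vp(x)-\vp(x-sn)\ge s-Csh/\rho\qquad(0\le s\le\rho/2).\label{reset}
\end{gather}
\end{lem}

\begin{proof}
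The first claim follows from $G(x-y)\le Ce^{\lambda\rho}G(x'-y)$ for $y\in U$.

Write $y=x+r\xi$ with $|\xi|=1$, so that $r\ge3\rho$. Since $(r+\rho)^2-|x'-y|^2=r\rho|\xi-n|^2$, we have $|x'-y|\le r+\rho-\rho|\xi-n|^2/4$. Let $\langle\cdot\rangle$ be the mean with respect to the probability measure $G(x-y)\,d\nu(y)/W(x)$. Then
\[
\big\langle e^{\lambda\rho|\xi-n|^2/4}\big\rangle\le Ce^{\lambda\rho}W(x')/W(x)\le Ce^{\lambda h}.
\]
Hence $\langle|\xi-n|^k\rangle\le C(h/\rho)^{k/2}$ for $k\le4$.

The function $\log G(\cdot-y)-\lambda n\cdot(\cdot)$ has gradient $O(|\xi-n|+1/\rho)$ at $x$, and its derivatives of order $k\ge2$ are $O(\rho^{-k/2})$. Differentiating $w=We^{-\lambda n\cdot(\cdot)}$ under the integral gives $|D^kw|\le C(h/\rho)^{k/2}w$ at $x$. Taking the logarithm proves \eqref{der}.

Since $|\nabla\vp|^2=1-\Delta\vp/\lambda$, \eqref{der} implies $n\cdot\nabla\vp(x)=1+O(h/\rho)$. By the first claim, each point $x-sn$ with $s\le\rho/2$ satisfies the hypothesis with $h+C$ in place of $h$. Integration in $s$ gives \eqref{reset}.
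\end{proof}

\subsection{Phases}
Let $u$ be a solution in $\R\times(\R^N\setminus U)$ which vanishes on compact sets for very negative $t$. For $\ka\in(0,1)$ and $x\notin U$ define
\begin{align*}
\Phi^+_\ka(x)&=\inf\{a:u(t,y)\le(1+\ka)q(ct+a)\text{ for all }t\text{ and all }y\text{ near }x\},\\
\Phi^-_\ka(x)&=\sup\{a:u(t,y)\ge(1-\ka)q(ct+a)\text{ for all }t\text{ and all }y\text{ near }x\}.
\end{align*}
Then $\Phi^-_\ka\le-cT\le\Phi^+_\ka$. In all our applications these numbers are finite. Fix a sign and put
\[
D_\ka=\pm(\Phi^\pm_\ka-\vp).
\]
This quantity is nonincreasing in $\ka$.

\begin{lem}\label{mp}
Let $\cO$ be a bounded open set with $\overline\cO\cap U=\emptyset$. Let $(\psi,\delta)$ be continuous on $\overline\cO$ and $\pm$-admissible in $\cO$. Then in $\cO$
\[
\pm(\Phi^\pm_{4\delta^4}-\psi)-\delta\le\sup_{\partial\cO}\big[\pm(\Phi^\pm_{\delta^4/4}-\psi)+\delta\big].
\]
\end{lem}

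\begin{proof}
Let $s$ exceed the right side, and form $v^\pm$ with $\psi\pm s$. By \eqref{sand} and continuity, $\pm(v^\pm-u)\ge0$ for all $t$ in a neighborhood of $\partial\cO$. Both functions vanish for very negative $t$. Apply (K1) in a smooth open set whose boundary lies in this neighborhood, and use \eqref{sand} again.
\end{proof}

Fix $\ep=1/50$. For large $L$ put
\[
h=L^\ep,\qquad\ell=L^{1-3\ep},\qquad\ka(L)=L^{-8/5}.
\]
A point $x$ is \emph{$L$-flat} if $\vp(x)-\vp(x')\ge\ell-1$ for some $x'$ with $|x-x'|=\ell$. The next lemma moves a discrepancy from a flat point to a flat point closer to $U$, with a small loss.

\begin{lem}\label{step}
Let $L$ be large. Suppose that $x$ is $L$-flat, $d(x)\ge6L$, and $D_{\ka(L)/64}\le D_{\ka(L)}(x)+h$ in $B_{2L}(x)$. Then there is $\tilde x$ with
\[
|\tilde x-x|\le L+\ell,\qquad|\vp(\tilde x)-\vp(x)-L|\le2\ell,
\]
such that for every $L'\in[L/2,2L]$ the point $\tilde x$ is $L'$-flat and
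\[
D_{\ka(L')}(\tilde x)\ge D_{\ka(L)}(x)-2L^{-1/20}.
\]
\end{lem}

\begin{proof}
After a translation in space and time, $x'=0$ and $\vp(0)=0$. Let $\rho$ be the distance to $0$, and put $S(s)=\lambda^{-1}\log(1+e^{\lambda s})$ and $\theta=L^{-21/20}$. Define
\begin{gather*}
b=\rho-h-10h\log(\rho/\ell),\qquad P=S(b-\vp)-\theta\rho,\\
\delta=L^{-2/5}(\tfrac12+2\rho/L),\qquad\cO=\{\ell/2<\rho<L,\ b-\vp<3h\}.
\end{gather*}
We claim that $(\psi,\delta)$ with $\psi=\vp\pm P$ is $\pm$-admissible in $\cO$.

In $\overline\cO$ we have $\vp\ge\rho-Ch\log L$. Put $\delta_1^2=h(\log L)/\ell$, and note that $\delta_1=o(\delta)$. By \eqref{der}, the function $w=\vp-\rho$ satisfies
\begin{equation}\label{class}
|D^kw|\le C\delta_1^k\quad(1\le k\le4),\qquad|D^k\partial_\rho w|\le C\delta_1^{k+2}\quad(0\le k\le2).
\end{equation}
The second group of bounds follows from the first, from \eqref{der}, and from $2\partial_\rho w=-|\nabla w|^2-\Delta\vp/\lambda$. The functions $b-\rho$ and $\theta\rho$ satisfy \eqref{class} as well. These bounds are preserved by sums and by composition with $S$, whose derivatives are bounded. So $w=\psi-\rho$ satisfies them. Since $\sigma=-2\partial_\rho w-|\nabla w|^2$, the required bounds on $\sigma$ and $\Delta\psi$ follow. Those on $\delta$ are immediate.

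For large $L$,
\[
\cH[b]=\frac{N-1-20\lambda h+o(1)}{\rho}+O\Big(\frac{h^2}{\rho^2}\Big)<0.
\]
The function $\vp_1=\vp+S(b-\vp)$ satisfies $e^{\lambda\vp_1}=W+e^{\lambda b}$, so $\cH[\vp_1]\le0$. Also $\partial_\rho\vp_1=1+O(\delta_1^2)$. Therefore
\[
\cH[\vp+P]=\cH[\vp_1]-\theta(\Delta\rho+2\lambda\partial_\rho\vp_1)+\lambda\theta^2\le-\lambda\theta\le-\delta^{11/4}.
\]
Finally $\cH[\vp-P]=-\cH[\vp+P]+2\lambda|\nabla P|^2\ge\delta^{11/4}$. The claim is proved.

The point $x$ lies in $\cO$, with $P(x)\le S(1-h)\le1/L$ and $4\delta(x)^4\le\ka(L)$. Lemma \ref{mp} gives $\tilde x\in\partial\cO$ such that
\begin{equation}\label{touch}
D_{\delta^4/4}(\tilde x)\ge D_{\ka(L)}(x)+P(\tilde x)-CL^{-2/5}.
\end{equation}
On $\{\rho=\ell/2\}$, Lemma \ref{flat} gives $b-\vp>3h$, so this sphere does not meet $\overline\cO$. Where $b-\vp=3h$ we have $P\ge3h-1$. Since $\delta^4/4\ge\ka(L)/64$, \eqref{touch} would contradict the hypothesis at such a point. Thus $|\tilde x|=L$.

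At $\tilde x$ we have $\delta^4/4\ge\ka(L/2)$ and $P\ge-L^{-1/20}$, which gives the bound on $D_{\ka(L')}(\tilde x)$. Moreover $L-Ch\log L\le\vp(\tilde x)\le L+C$ and $|\vp(x)-\ell|\le C$. Flatness follows from \eqref{reset}, because $\ell h(\log L)/L\to0$.
\end{proof}

Put $\gamma=\ep/2$.

\begin{lem}\label{chain}
Let $A\ge1$ and $L\ge L_0(A)$. Suppose that
\begin{equation}\label{phid}
|\vp+d|\le A\log(2+d)\quad\text{in }\{d\ge1\}.
\end{equation}
Let $x_0$ be $L$-flat, with $d(x_0)\ge1$ and $\vp(x_0)\le-20L$. Suppose that, whenever $d(y)\ge L$ and $0<\ka\le\ka(L)$,
\begin{equation}\label{apriori}
D_\ka(y)\le D_{\ka(L)}(x_0)+A\big(L^\gamma+\min\{d(y),|y-x_0|\}^\gamma+\log(2/\ka)\big).
\end{equation}
Then there is $x_*$ with $d(x_*)\ge1$ and $-20L\le\vp(x_*)\le-10L$ such that
\begin{gather*}
D_{\ka(L)}(x_*)\ge D_{\ka(L)}(x_0)-CL^{-1/20},\\
\vp(x_*)-\vp(x_0)\ge|x_*-x_0|-C|\vp(x_0)|^{1-3\ep}.
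\end{gather*}
\end{lem}

\begin{proof}
Start from $x_0$ with scale $L^{(0)}=L$. Apply Lemma \ref{step} at $x_k$ with scale $L^{(k)}$ to obtain $x_{k+1}$, and put
\[
L^{(k+1)}=\min\{2L^{(k)},-\vp(x_{k+1})/20\}.
\]
Stop when this number is less than $L$, and call the last point $x_*$.

At each step $-\vp(x_k)\ge20L^{(k)}$. Hence $d(x_k)\ge6L^{(k)}$ by \eqref{phid}, and $L^{(k+1)}\ge L^{(k)}/2$. The scales double until the second term in the minimum is the smaller one. From then on they decrease at each step by a factor of at least $40/39$. So the process stops, and
\[
\sum_k(L^{(k)})^{-1/20}\le CL^{-1/20},\qquad\sum_k(L^{(k)})^{1-3\ep}\le C|\vp(x_0)|^{1-3\ep}.
\]
These sums give the two conclusions.

It remains to check the hypothesis of Lemma \ref{step} at step $k$. By induction $D_{\ka(L^{(k)})}(x_k)\ge D_{\ka(L)}(x_0)-1$. Let $y\in B_{2L^{(k)}}(x_k)$. While the scales double, $|y-x_0|\le4L^{(k)}$. Afterwards $d(y)\le CL^{(k)}$. In both cases the last term of \eqref{apriori}, with $\ka=\ka(L^{(k)})/64$, is at most $CA(L^{(k)})^\gamma\le(L^{(k)})^\ep-1$.
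\end{proof}

\subsection{End of the proof}
Here constants may depend on $M$. Let $U=\{\dist(\cdot,U_0)\le M\}$, and extend $u$ by $0$ for $t<0$ outside $U$. The function $\vp$ of the theorem is bounded in $\{d\le1\}$ and satisfies \eqref{phid}. Put $\ka_0=\eta_0/2$.

We record three consequences of Lemma \ref{spread}. Note that $(1+\ka)q(z)\ge1$ for $z\ge C\log(2/\ka)$. Also, $\Phi^+_{\ka_0}<a$ implies $u=0$ at time $-a/c$, and $\Phi^-_{\ka_0}>a$ implies $u\ge1-\eta_0$ at time $(C-a)/c$. Write $\varrho(r,\ka)=C\log(2+r)+C\log(2/\ka)$. Then
\begin{align}
D_\ka(x)&\le\varrho(d(x),\ka)&&(d(x)\ge1),\label{c0}\\
\Phi^+_\ka(x)&\le\sup_{B_r(x)}\Phi^+_{\ka_0}-r+\varrho(r,\ka)&&(1\le r<d(x)),\label{c1}\\
\Phi^-_\ka(x)&\ge\inf_{B_{\rho_0}(y)}\Phi^-_{\ka_0}-|x-y|-\varrho(|x-y|,\ka)&&(d(y)>\rho_0).\label{c2}
\end{align}

Write $D=D_{\ka_0}$, fix $\eta\in(0,1]$, and let $L$ be a large constant independent of $\eta$. By \eqref{c0}, $D-\eta d^\gamma$ is bounded above in $\{d\ge1\}$. Choose $y_0$ at which it is within $1$ of its supremum. Then
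\begin{equation}\label{near}
D(y)\le D(y_0)+1+|y-y_0|^\gamma\qquad(d(y)\ge1).
\end{equation}
We show that $D(y_0)\le C(L)$. We may assume $D(y_0)\ge L$, and by \eqref{c0} also $d(y_0)\ge100L$.

First we find $x_0\in B_{L+\rho_0}(y_0)$ with
\begin{equation}\label{first}
D(x_0)\ge D(y_0)-C\log L,\qquad\vp(x_0)\ge\vp(y_0)+L-CL^\gamma .
\end{equation}
For the sign $+$, \eqref{c1} gives $x_0\in B_L(y_0)$ with $\Phi^+_{\ka_0}(x_0)\ge\Phi^+_{\ka_0}(y_0)+L-C\log L$. The first inequality then follows from Lemma \ref{flat}, and the second from \eqref{near}. For the sign $-$, let $y$ maximize $\vp$ on $\partial B_L(y_0)$. By \eqref{c2} there is $x_0\in B_{\rho_0}(y)$ with $\Phi^-_{\ka_0}(x_0)\le\Phi^-_{\ka_0}(y_0)+L+C\log L$. Both inequalities follow from \eqref{mean}.

By \eqref{first} and \eqref{reset}, $x_0$ is $L$-flat. By \eqref{phid}, $\vp(x_0)\le-20L$. Taking $r=1$ in \eqref{c1} and $y=x$ in \eqref{c2} gives
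\[
D_\ka(y)\le\sup_{B_{\rho_0}(y)}D+C\log(2/\ka)\qquad(d(y)\ge L).
\]
Together with \eqref{near} and \eqref{first}, this gives \eqref{apriori} with $|y-x_0|$ in place of the minimum. Since $D(x_0)\ge0$, \eqref{c0} gives it with $d(y)$. The constant $A$ is independent of $L$ and $\eta$. Lemma \ref{chain} and \eqref{c0} now yield $D(x_0)\le D_{\ka(L)}(x_*)+1\le C(L)$. Hence $D(y_0)\le C(L)$.

Letting $\eta\to0$, we conclude that $D\le C$ in $\{d\ge1\}$ for both signs. The sign $+$ gives the first half of \eqref{follow}. If $d(x)\ge\rho_0+1$, the sign $-$ gives $u\ge1-\eta_0$ in $B_{\rho_0}(x)$ at time $(C-\vp(x))/c$, and Lemma \ref{spread}(a) gives the second half. For smaller $d(x)$, apply Lemma \ref{spread}(a) at time $0$. \qed

\section{Proof of Theorem \ref{T3}}

We write $p=(t,x)$. Suppose that entire solutions $u_n$ follow $\vp_{m_n}$ with a common constant, and that $\vp_{m_n}(0)$ is bounded. By (K2) and Lemma \ref{basic}(c), a subsequence converges to an entire solution following $\vp_m$, where $m\in\mathcal M$ is the weak limit of $m_n$. This applies to translates $u(p_n+\cdot)$ of a solution following $\vp_m$, provided that $ct_n+\vp_m(x_n)$ is bounded.

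\subsection{Sliding without regularity of the free boundary}

\begin{lem}\label{slide}
Let $u_1,u_2$ be entire solutions following $\vp=\vp_m$, and suppose that $u_1<u_2$ at some point. Then there are $k=(s,y)$ with $cs+|y|<0$, and points $p_n$ with $ct_n+\vp(x_n)$ bounded, such that $u_1(p_n+\cdot)-u_2(p_n+k+\cdot)\to0$ locally uniformly.
\end{lem}

\begin{proof}
There is $\tau_0>0$ such that, at some point, $u_1(t+\tau,x)<u_2(t,x)$ for all $\tau\in[0,\tau_0]$. Let $Q\subset\R^{1+N}$ be the closed ball with center $0$ and radius $r$, where $(c+1)r<c\tau_0$. Write $u_1^\tau=u_1(\cdot+(\tau,0))$, and put
\[
\tau^*=\inf\{\tau:u_1^{\tau'}\ge u_2(\cdot+k)\text{ for all }k\in Q,\ \tau'\ge\tau\}\ge\tau_0 .
\]

\emph{Step 1: A contact point.} Suppose that $u_1^\tau\ge1-\eta_1$ wherever $u_1^\tau<u_2(\cdot+k)$. Then $w=(u_2(\cdot+k)-u_1^\tau)^+$ is a bounded entire subsolution of $w_t=\Delta w+\frac12f'(1)w$, so $w=0$. By \eqref{follow}, this shows that $\tau^*<\infty$.

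Choose $z_0$ such that $u_1\ge1-\eta_1$ where $ct+\vp\ge z_0$. Consider the pairs $(p,k)$ with $k\in Q$, $ct+\vp(x)\le z_0$ and $u_2(p+k)>0$. The infimum of $u_1^{\tau^*}(p)-u_2(p+k)$ over these pairs is $0$. Otherwise uniform continuity and the preceding remark would allow us to decrease $\tau^*$.

Translate along a minimizing sequence, on which $ct+\vp(x)$ is bounded. We obtain limits $v_1$ of $u_1^{\tau^*}$ and $v_2$ of $u_2$, both following some $\vp_\infty=\vp_{m_\infty}$. By Lemma \ref{basic}(c) there is $k_0\in Q\cap\overline{\{v_2>0\}}$ with
\[
v_1\ge v_2(\cdot+k)\quad(k\in Q),\qquad v_1(0)=v_2(k_0).
\]

\emph{Step 2: $v_1(p)=v_2(p+k)>0$ for some $p$ and some $k\in Q$.} Suppose not. Then $v_1(0)=0$, so $v_2=0$ on $Q$ and $|k_0|=r$. Write $k_0=(s_0,y_0)$.

We claim that $y_0\ne0$. By Lemma \ref{basic}(a), $v_2(t,y)=0$ for $|y|\le r$ and $t\le(r^2-|y|^2)^{1/2}$. This excludes $k_0=(-r,0)$. If $k_0=(r,0)$, it gives $\int_{-\infty}^rv_2(t,y)\,dt=o(|y|^2)$, because $v_2$ is continuous and $v_2(k_0)=0$. This contradicts Lemma \ref{basic}(b).

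For $k\in Q$ put $w^k=v_1-v_2(\cdot+k)$ and $\tilde w^k=E(v_1)-E(v_2(\cdot+k))$, so that $\tilde w^k\ge w^k\ge0$. Let
\[
Y^k=\int_{-\infty}^te^{\Lambda s}w^k\,ds,\qquad Y=\min_{k\in Q}Y^k .
\]
The equations give $\partial_t(e^{\Lambda t}\tilde w^k)\ge e^{\Lambda t}\Delta w^k$, hence $e^{\Lambda t}\tilde w^k\ge\Delta Y^k$. In the open set $\{v_2(\cdot+k)>0\}$ we have $\tilde w^k=w^k>0$. There $Y^k>0$ and $Y^k_t\ge\Delta Y^k$.

Let $\mathcal B$ be the open space-time ball with center $k_0$ and radius $r$, and let $p\in\mathcal B$. Since $k_0\in\overline{\{v_2>0\}}$, we have $v_2(p+k)>0$ for some $k\in Q$. A $k$ that minimizes $Y^k(p)$ maximizes $\int^te^{\Lambda s}v_2(\cdot+k)\,ds$. By Lemma \ref{basic}(a), it too satisfies $v_2(p+k)>0$. Hence $Y$ is a positive viscosity supersolution of the heat equation in $\mathcal B$.

The origin lies on $\partial\mathcal B$, it is not a pole because $y_0\ne0$, and $Y(0)=0$. Hopf's lemma gives $\liminf_{\theta\downarrow0}Y(0,\theta y_0)/\theta>0$. On the other hand $Y(0,\cdot)\le V_1:=\int_{-\infty}^0v_1\,ds$. By \eqref{V}, $V_1$ is $C^1$. It is nonnegative and $V_1(0)=0$, so $V_1(\theta y_0)=o(\theta)$. This is a contradiction.

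\emph{Step 3: Conclusion.} Let $p=(t_0,x_0)$ and $k$ be given by Step 2, and put $v=v_2(\cdot+k)$. Let $\mathcal C$ be the component of $\{v(t_0,\cdot)>0\}$ containing $x_0$. By the strong maximum principle and Lemma \ref{basic}(a), $v_1=v$ at every point of $(-\infty,t_0]\times\mathcal C$ where $v>0$. For $x\in\mathcal C$, continuity shows that $v_1(\cdot,x)$ vanishes at the arrival time of $v$, and hence before it. So $v_1=v$ in all of $(-\infty,t_0]\times\mathcal C$.

For $t\le t_0$, the function $v\chi_{\mathcal C}$ is a bounded continuous subsolution of $w_t=\Delta w+\Lambda w$. It is nonzero at $t_0$, hence at all earlier times. By \eqref{follow} there are $x_n'\in\mathcal C$ with $\vp_\infty(x_n')\to\infty$. By \eqref{follow} again, $\mathcal C$ contains balls about $x_n'$ whose radii tend to infinity. Thus $v_1=v$ on arbitrarily large space-time balls about $(-\vp_\infty(x_n')/c,x_n')$. A diagonal argument proves the lemma with the shift $k-(\tau^*,0)$.
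\end{proof}

\begin{lem}\label{planar}
An entire solution following $e\cdot x$, where $|e|=1$, equals $q(ct+e\cdot x+a)$ for some $a$.
\end{lem}

\begin{proof}
Let $k'=(s',y')$ satisfy $cs'+e\cdot y'=0$. If $u<u(\cdot+k')$ somewhere, Lemma \ref{slide} gives a limit $v$ which follows $e\cdot x$ and satisfies $v=v(\cdot+k+k')$. This shift changes $ct+e\cdot x$ by a nonzero amount, so iterating it contradicts \eqref{follow}. Hence $u=\tilde q(ct+e\cdot x)$.

By Lemma \ref{basic}(a) and \eqref{follow}, $\{\tilde q>0\}=(-a,\infty)$ for some $a$. The equation shows that $\tilde q'-cE(\tilde q)$ is continuous, so $\tilde q'(-a+)=c/\mu$. Thus $\tilde q=q(\cdot+a)$ by uniqueness for the ordinary differential equation.
\end{proof}

\subsection{The exact phase}

\begin{lem}\label{conv}
Let $u_n$ be solutions in $\R\times B_1$ which follow $e\cdot x$ with a common constant and converge locally uniformly to $q(ct+e\cdot x+a)$. Then their arrival times and phases satisfy, for every $\ka$,
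\[
-cT_n(0)\to a,\qquad\limsup_n\pm(\Phi^\pm_{\ka,n}(0)-a)\le0 .
\]
\end{lem}

\begin{proof}
Let $\eta>0$ be small and $|x|<\eta$. By Lemma \ref{basic}(c), $u_n=0$ for $ct+a\le-2\eta$ when $n$ is large. Since $q'>0$, uniform convergence then gives
\[
(1-\ka)q(ct+a-3\eta)\le u_n\le(1+\ka)q(ct+a+3\eta)
\]
on any bounded time interval, for large $n$. For large $t$ these inequalities follow from \eqref{follow} and $u_n\le1$.
\end{proof}

Let $\vp_0=\vp_{m_0}$ with $m_0\in\mathcal M$, and $U_R=\{\vp_0\ge R\}$. Below, $R$ runs through a sequence tending to infinity. We call $(x_R)$ a \emph{planar sequence} if $\vp_0(x_R+x)-R\to e\cdot x+a$ locally uniformly, with $|e|=1$ and $a<0$.

\begin{lem}\label{exact}
Let $u_R$ be solutions in $\R\times(\R^N\setminus U_R)$ following $\vp_0$ with constant $B$. Let $\vp_R=\lambda^{-1}\log(G*\nu_R)$, where $\nu_R\ge0$ is supported in $U_R$ and $|\vp_R-\vp_0|\le B$ outside $U_R$. Suppose that $u_R\to u$ and $\vp_R\to\vp_m$ locally uniformly. Suppose also that, along every subsequence, every planar sequence satisfies
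\begin{equation}\label{match}
\limsup\pm\big(\Phi^\pm_{\ka,R}(x_R)-\vp_R(x_R)\big)\le0\quad\text{for all }\ka .
\end{equation}
Then $u$ satisfies \eqref{sharp}, with $\omega$ depending only on $B$.
\end{lem}

\begin{proof}
Since $u$ follows $\vp_m$, the left side of \eqref{sharp} is at most $C(B)$. Let $L$ be large in terms of $B$. By \eqref{lin}, if $1-|\nabla\vp_m(x_0)|$ is small in terms of $L$, then $x_0$ is $L$-flat for $\vp_R$ for all large $R$.

We apply Lemma \ref{chain} to $\vp_R-R$ and $u_R(t-R/c,x)$, with $U=U_R$. Condition \eqref{phid} follows from \eqref{mean} and the Lipschitz bound for $\vp_0$. Condition \eqref{apriori} holds because \eqref{follow} gives $-C(B)\le D_\ka\le C(B)\log(2/\ka)$. We obtain points $x_R$ with
\begin{gather*}
-20L-B\le\vp_0(x_R)-R\le-10L+B,\\
\vp_0(x_R)-\vp_0(x_0)\ge|x_R-x_0|-O(R^{1-3\ep}).
\end{gather*}
Since $|x_R-x_0|\ge R-O(1)$, convexity gives $|\nabla\vp_0(x_R)|\to1$. By \eqref{lin}, every subsequence of $(x_R)$ contains a planar sequence. Thus \eqref{match} gives $\limsup D_{\ka(L)}(x_0)\le CL^{-1/20}$ for both signs. In the limit, for all $t$,
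\[
(1-\ka(L))\,q(z-CL^{-1/20})\le u(t,x_0)\le(1+\ka(L))\,q(z+CL^{-1/20}),
\]
where $z=ct+\vp_m(x_0)$. As $L$ can be arbitrarily large, \eqref{sharp} follows.
\end{proof}

We need one more observation. Fix $C_1\ge\rho_0+1$ with $q(C_1-\rho_0)\ge1-\eta_0$. By \eqref{mean}, each point of $U_R$ lies within distance $C$ of $U_{R+C_1}$. Let $\nu$ be supported in $U_R$, with a bounded density which is bounded below on the $1$-neighborhood of $U_{R+C_1}$. Then $G*\nu\asymp1$ in $U_R$. The maximum principle for bounded solutions of $\Delta W=\lambda^2W$ gives
\begin{equation}\label{comp}
G*\nu\asymp e^{\lambda(\vp_0-R)}\quad\text{outside }U_R,
\end{equation}
with constants depending only on the bounds for the density.

\subsection{End of the proof}

\emph{Step 1: Existence.} Let $m_0=m$, and let $u_R$ be the solution equal to $q(\vp_m-R)$ at time $-R/c$. Extend it by $0$ to earlier times outside $U_R$. Apply Theorem \ref{T2} with $U_0=U_{R+C_1}$. By \eqref{comp}, $u_R$ follows $\vp_m$ outside $U_R$ with a constant $B$ independent of $m$ and $R$. A subsequence converges to an entire solution $u_m$ following $\vp_m$.

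The function $\min\{W_m,e^{\lambda R}\}$ is a bounded supersolution of $\Delta W=\lambda^2W$. So it equals $G*\nu_R$ for a positive measure $\nu_R$ on $U_R$, and then $\vp_R=\vp_m$ outside $U_R$. Along a planar sequence, the translated initial values converge to $q(e\cdot x+a)$, and their images under $E$ converge a.e. By (K2), Lemma \ref{basic}(c) and (K1),
\[
u_R(t-R/c,x_R+x)\to q(ct+e\cdot x+a)\qquad(t\ge0).
\]
Lemma \ref{conv}, applied in a small ball, gives \eqref{match}. Lemma \ref{exact} then gives \eqref{sharp}. By \eqref{follow} and \eqref{mean}, $u_m$ is an invasion and a transition semi-wave.

\smallskip
\emph{Step 2: Every transition semi-wave $u$ follows some $\vp_{m_0}$.} For large $n$, Theorem \ref{T2} applies at time $-n$ with
\[
U_0^n=\{y:u(-n,\cdot)\ge1-\eta_0\text{ in }B_{\rho_0}(y)\}
\]
and with $M$ independent of $n$. Let $\vp^n$ be the corresponding function plus $cn$. Then $u$ follows $\vp^n$ for $t\ge-n$, with a constant independent of $n$.

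Since $u$ vanishes at some $(t_0,x_0)$, the sequence $\vp^n(x_0)$ is bounded above. This forces $\dist(x_0,U_0^n)\to\infty$. Since $u$ is positive at some $(t_1,x_1)$, the sequence $\vp^n(x_1)$ is bounded below. By Harnack's inequality and (K4), a subsequence of $e^{\lambda\vp^n}$ converges to some $W_{m_0}$. Hence $u$ follows $\vp_0=\vp_{m_0}$.

\smallskip
\emph{Step 3: It satisfies \eqref{sharp} for some $m$ and some $\omega$.} Take $u_R=u$ and
\[
d\nu_R=2\lambda^2e^{\lambda(R-cT(y)-\vp_0(y))}\chi_{U_R}(y)\,dy .
\]
Since $cT+\vp_0$ is bounded, \eqref{comp} shows that $\vp_R-\vp_0$ is bounded outside $U_R$, uniformly in $R$. By (K4), $\vp_R\to\vp_m$ along a subsequence, for some $m$.

Let $(x_R)$ be a planar sequence. By Lemma \ref{planar}, every subsequence has a further subsequence along which $u(t-R/c,x_R+x)\to q(ct+e\cdot x+a')$ for some $a'$. By Lemma \ref{conv}, $-cT(x_R+y)-R\to e\cdot y+a'$ for every $y$. The integral of $G$ over a half-space at distance $|a|$ from the origin is $e^{-\lambda|a|}/(2\lambda^2)$. So dominated convergence gives
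\[
e^{-\lambda R}(G*\nu_R)(x_R)\to2\lambda^2e^{\lambda(a'-a)}\int_{\{e\cdot y+a\ge0\}}G(y)\,dy=e^{\lambda a'}.
\]
Together with Lemma \ref{conv}, this proves \eqref{match}. Lemma \ref{exact} now applies.

\smallskip
\emph{Step 4: Uniqueness.} Let $u_1,u_2$ follow $\vp_m$ and satisfy the bound on $u-q$ in \eqref{sharp} for some $\omega$. Suppose that $u_1<u_2$ somewhere. Lemma \ref{slide} gives $(s,y)$ with $\theta:=-cs-|y|>0$, a limit $\vp_\infty=\vp_{m_\infty}$, and a common limit $v$ such that
\begin{align*}
|v(t,x)-q(ct+\vp_\infty(x))|&\le\omega(1-|\nabla\vp_\infty(x)|),\\
|v(t,x)-q(ct+cs+\vp_\infty(x+y))|&\le\omega(1-|\nabla\vp_\infty(x+y)|).
\end{align*}
Let $x$ maximize $\vp_\infty$ on $\partial B_r(0)$, and choose $t$ with $ct+\vp_\infty(x)=\theta$. Then $ct+cs+\vp_\infty(x+y)\le0$. By \eqref{mean} and convexity, both right sides tend to $0$ as $r\to\infty$. Hence $q(\theta)=0$, which is false. By symmetry, $u_1=u_2$. With Steps 1--3, this shows that the transition semi-waves are exactly the $u_m$.

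\smallskip
\emph{Step 5: The remaining assertions.} The arrival time of $u_m$ determines $m$ through
\begin{equation}\label{recover}
W_m(x)=\lim_{r\to\infty}\frac1{I(r)\,|\partial B_r|}\int_{\partial B_r(x)}e^{-\lambda cT}.
\end{equation}
Indeed, on the part of the sphere where $|\nabla\vp_m|\le1-\eta$, convexity gives $\vp_m\le\vp_m(x)+(1-\eta)r$. So this part is negligible. On the rest $|cT+\vp_m|\le\omega(\eta)$, and the mean value formula applies.

Thus $m\mapsto u_m$ is injective. If $u_m\le u_{m'}$, then \eqref{recover} gives $W_m\le W_{m'}$, and (K4) gives $m\le m'$. The converse follows from (K1) and the construction in Step 1.

If $m_n\to m$, every limit of $u_{m_n}$ equals $u_m$ by Step 4. If $u_{m_n}\to u_m$, then \eqref{follow} bounds $\vp_{m_n}(0)$, so $m_n\to m$ by compactness and injectivity. The last assertion of the theorem follows from Theorem \ref{T1}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
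By uniqueness, $u_m(t+s,x+y)=u_{m'}(t,x)$ with $dm'=e^{\lambda(cs+e\cdot y)}dm$. This gives monotonicity in $t$ and the criterion in (2). For $N=2$ and $|v|>c$, the set $\{e\in\mathbb S^1:e\cdot v=-c\}$ consists of two independent vectors. So all measures charging both of them give translates of one wave.

On $\partial\Omega(t)$ we have $|ct+\vp_m|\le C$. The Lipschitz bound for $\vp_m$ gives the lower bound on the distance in (1). By \eqref{mean}, $\Omega(s)$ contains a point within distance $c(t-s)+C\log(2+t-s)$ of $x$. Since $x\notin\Omega(s)$, this gives the upper bound.
\end{proof}

\section{Conical ranges and a solution without a limiting position}

\begin{proof}[Proof of Theorem \ref{T4}]
By (K3) and Lemma \ref{spread}(b), Theorem \ref{T2} applies at some positive time, with $U_0$ the complement of a translate of $\cK$. The $1$-neighborhood of $U_0$ is a set of the same kind. After an axial translation, which does not affect the assertion, $u$ follows $\vp=\lambda^{-1}\log W$ for large $t$, where $W=G*\chi_{\R^N\setminus\cK}$.

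Let $\theta(e)$ be the angular distance from $e\in\Sp$ to $\Sigma$. The ray from $-s\mathbf n$ in the direction $e$ leaves $\cK$ at distance $s\sin\alpha/\cos\theta(e)$ if $\theta(e)<\pi/2$, and never otherwise. Also $G(re-y)/G(r)\to e^{\lambda e\cdot y}$ as $r\to\infty$, locally uniformly in $y$. Hence, as $s\to\infty$,
\[
W(y-s\mathbf n)\sim\int_{\{\theta<\pi/2\}}e^{\lambda e\cdot y}\int_{s\sin\alpha/\cos\theta(e)}^\infty G(r)r^{N-1}\,dr\,de .
\]
Laplace's method in the variable $\theta$ gives a constant $A>0$ with
\[
W(y-s\mathbf n)\sim A\,s^{(N-2)/2}e^{-\lambda s\sin\alpha}\,W_{m_\Sigma}(y),
\]
locally uniformly in $y$. Thus $ct+\vp(y-s(t)\mathbf n)$ converges to $\vp_{m_\Sigma}(y)$ plus a constant.

It follows that every limit of the translates of $u$ follows $\vp_{m_\Sigma}$, with a fixed constant. Such a limit is a transition semi-wave, so it equals $u_m$ for some $m$, and $W_m\asymp W_{m_\Sigma}$. By (K4), $C^{-1}m_\Sigma\le m\le Cm_\Sigma$. By Corollary \ref{cor}, $u_m$ travels with velocity $-(c/\sin\alpha)\mathbf n$. For $N=2$, these limits are translates of $u_{m_\Sigma}$ by vectors in a bounded set. This gives $y(t)$.
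\end{proof}

For $N\ge3$, the logarithmic term in $s(t)$ shows that $u$ converges to no single traveling wave. For $N=2$, the drift $y(t)$ cannot be omitted either.

\begin{example}
Let $N=2$, $\cK_0=\cK$ and $\cK_1=\cK-H\mathbf n$. Take radii $0=R_0<R_1<\cdots$ with $R_1\gg H$ and $R_{k+1}/R_k\to\infty$. Let $\R^2\setminus\Omega(0)$ agree with $\cK_{k\bmod2}$ in the shell $R_k<|x|<R_{k+1}$, with its corners smoothed on a unit scale. Put
\[
u(0,x)=\min\{1,\dist(x,\R^2\setminus\Omega(0))\}.
\]
Theorem \ref{T2} applies with $M$ independent of $H$.

Let $t_k=(R_kR_{k+1})^{1/2}$. At the point $-s(t_k)\mathbf n$, the integral defining $\vp$ is dominated by points whose distance from the origin is comparable to $t_k$. These lie in the $k$th shell. By the computation above,
\[
ct_k+\vp(-s(t_k)\mathbf n)=(k\bmod2)\,H\sin\alpha+O(1)
\]
for large $k$, with $O(1)$ independent of $H$. If $H$ is large, \eqref{follow} shows that the limits along even and odd $k$ are different translates of the V-shaped wave.
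\end{example}

\end{document}
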